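\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\gmb}{\gamma_{{\rm MB}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{The greedy bound for the Maker-Breaker domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Maker-Breaker domination number $\gmb(G)$ is the number of moves that Dominator needs to claim a dominating set of $G$ when he and Staller take turns claiming vertices. By a classical theorem of Arnautov, Payan and Lov\'asz, a graph of order $n$ and minimum degree $\delta$ has a dominating set of size at most $\frac{1+\ln(\delta+1)}{\delta+1}n$. We prove that Dominator can claim a dominating set within this many moves, even as the second player, as soon as $\delta$ is large and slightly above the threshold, in terms of the order or of the maximum degree, that guarantees that he wins at all. In particular, the bound holds for every $d$-regular graph with $d$ large, whatever its order. The bound is asymptotically sharp. The largest value of $\gmb(G)/\gamma(G)$ over $d$-regular graphs is shown to be $(1+o(1))\ln d$, while for random regular graphs of large degree this ratio is $1+o(1)$. The main tool is a strategy with which Breaker defends a hypergraph of bounded degree while answering only a small fraction of Maker's moves.
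\end{abstract}

\noindent {\bf Key words:} Maker-Breaker domination game; Maker-Breaker domination number; fast winning strategy; minimum degree; regular graph; Shearer's polynomial

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C57, 05C69, 05D40, 91A43

\section{Introduction}
\label{sec:intro}

In the {\em Maker-Breaker domination game} of Duch\^ene, Gledel, Parreau and Renault~\cite{duchene-2020}, Dominator and Staller take turns claiming unclaimed vertices of a graph $G$. Dominator tries to claim a dominating set, and Staller tries to prevent this by claiming a whole closed neighborhood. For positional games in general we refer to~\cite{beck-2008, hefetz-2014}. Gledel, Ir\v si\v c and Klav\v zar~\cite{gledel-2019} asked how fast Dominator can win. They defined the {\em Maker-Breaker domination number} $\gmb(G)$ as the number of moves he needs when he starts, and $\gmb'(G)$ as the number he needs when Staller starts, the value being $\infty$ if he loses. They determined both invariants for trees and cycles, and showed that in general neither is bounded by a function of the domination number $\gamma(G)$. Later work deals with products of paths~\cite{forcan-2023}, with fast wins of Staller~\cite{bujtas-2022}, and with biased games~\cite{bagdas-2024}.

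The basic general bound in domination theory, due to Arnautov~\cite{arnautov-1974}, Payan~\cite{payan-1975} and Lov\'asz~\cite{lovasz-1975}, says that a graph of order $n$ and minimum degree $\delta$ satisfies
\begin{equation}
\label{eq:classical}
\gamma(G)\le \frac{1+\ln(\delta+1)}{\delta+1}\,n\,.
\end{equation}
The greedy algorithm finds a dominating set of this size, and the bound is asymptotically sharp~\cite{alon-1990}. It is natural to ask how much of~\eqref{eq:classical} survives in the presence of an opponent.

Some assumption is needed, because Staller wins on certain graphs of arbitrarily large minimum degree. In terms of the order, the minimum degree that guarantees a win for Dominator is $\log_2 n+O(1)$, see~\cite{bagdas-2024, fuhrer-2026}. Bagdas, Clemens, Hamann and Mogge~\cite{bagdas-2024} proved that $\gmb(G)\le 10\,n\ln n/\delta$ if $\delta\ge 10\ln n$, and noted that this is optimal up to a logarithmic factor. Less is known when the degrees are small compared with $\ln n$. Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau~\cite{bagan-2024} proved that Dominator wins on every regular graph of positive degree. Their strategy uses a partition into edges and cycles and guarantees a win in about $n/2$ moves. To our knowledge, it was not known whether $\gmb(G)/n$ must tend to $0$ for $d$-regular graphs as $d$ grows.

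In this paper we prove that~\eqref{eq:classical} holds for the game unchanged, in essentially the whole range in which the degrees guarantee a win. Let $\delta^*(\Delta)$ be the smallest minimum degree that guarantees a second-player win for Dominator on graphs of maximum degree at most $\Delta$. Our main result, Theorem~\ref{thm:main}, asserts that for every $\varepsilon>0$,
$$\gmb(G)\le\gmb'(G)\le \frac{1+\ln(\delta+1)}{\delta+1}\,n$$
holds whenever $\delta$ is large enough and
$$\delta\ge(1+\varepsilon)\min\{\delta^*(3\Delta),\,\log_2 n\}\,,$$
where $\Delta$ is the maximum degree of $G$. The condition holds for all regular graphs of large degree, and more generally when $\delta$ is large and $\Delta\le e^{\sqrt{\delta}/250}$.

The difficulty is that Dominator must spend almost all his moves on the greedy algorithm, while he must also keep Staller from claiming a closed neighborhood. A pairing strategy may use every one of his moves. Defending on a fixed schedule, say in every second move, fails on large boards because of the Box Game, cf.~\cite{hefetz-2014}. We show that a small fraction of the moves does suffice if Dominator chooses when to make them. For this we use an idea of Chen, Chen and Yang~\cite{chen-2026}, who improved the bound for the Maker-Breaker degree game by keeping a vector of risks inside Shearer's region throughout the play. In their game an element of the board lies in a bounded number of the relevant sets, and Breaker answers move for move. We add a mechanism that lets him ignore most moves, although each of them may affect very many sets.

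Section~\ref{sec:prelim} contains definitions and the known tools. The defensive strategy is given in Section~\ref{sec:defence}, and the main theorem is proved in Section~\ref{sec:greedy}. In Section~\ref{sec:sharp} we show that the bound is asymptotically sharp, compare $\gmb$ with $\gamma$ on regular and random graphs, and show that a win for Dominator does not by itself imply a fast win. Some problems are collected in the last section.

\section{Preliminaries}
\label{sec:prelim}

The order, the minimum degree and the maximum degree of a graph $G$ are denoted by $n(G)$, $\delta(G)$ and $\Delta(G)$, and $N[v]$ is the closed neighborhood of $v$. As in~\cite{gledel-2019}, we speak of a {\em D-game} if Dominator starts and of an {\em S-game} if Staller starts. By the No-Skip Lemma of~\cite{gledel-2019}, a player is never harmed when the opponent skips a move, and $\gamma(G)\le\gmb(G)\le\gmb'(G)$. We write $H_k=1+\frac12+\dots+\frac1k$.

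Hypergraphs are finite and may have repeated edges, which are counted with multiplicity. The degree of a vertex is the number of edges containing it. In the Maker-Breaker game on a hypergraph, Maker (she) wins if she claims all vertices of an edge, and Breaker (he) wins once he has a vertex in every edge. Maker always moves first. Thus the S-game on $G$ is the game on the hypergraph of closed neighborhoods, with Staller as Maker and Dominator as Breaker. A vertex is {\em free} if it is unclaimed, and an edge is {\em alive} if it contains no vertex of Breaker.

We need the Erd\H os-Selfridge Criterion in its counting form. The version with Breaker moving first is stated in~\cite[Theorem~10]{bagdas-2024}, and Maker's first move costs a factor of at most $2$.

\begin{theorem}[Erd\H os and Selfridge~\cite{erdos-1973}]
\label{thm:ES}
On any hypergraph $\cF$, Breaker can ensure that at most $2\sum_{A\in\cF}2^{-|A|}$ edges are contained in the set of Maker's vertices. In particular, he wins if $\sum_{A\in\cF}2^{-|A|}<\frac12$.
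\end{theorem}

Formally, $\delta^*(\Delta)$ is the smallest integer $d$ such that Dominator wins the S-game on every graph $G$ with $\delta(G)\ge d$ and $\Delta(G)\le\Delta$. This function is nondecreasing. The next lemma transfers it to hypergraphs, using the doubling of edges from~\cite{duchene-2020}.

\begin{lemma}
\label{lem:transfer}
Let $\cF$ be a $k$-uniform hypergraph of maximum degree at most $D$. If $k\ge\delta^*(2D+k)$, then Breaker wins on $\cF$.
\end{lemma}

\proof
Start with the vertex set $V(\cF)$, and for each edge $A$ add two vertices $A'$ and $A''$, both with open neighborhood $A$. Take $k+1$ disjoint copies of this graph, and for every $v\in V(\cF)$ turn the $k+1$ copies of $v$ into a clique. The resulting graph $G$ has $\delta(G)\ge k$ and $\Delta(G)\le 2D+k$, so Dominator wins the S-game on it.

Suppose that Maker wins on $\cF$. Let Staller follow Maker's strategy on the first copy of $V(\cF)$. If Dominator claims one of $A',A''$ in the first copy, she claims the other, and she regards his moves in the other copies as skipped. Eventually she claims all vertices of an edge $A$. At that moment either she owns one of $A',A''$, or both are free and she gets one of them in her next move. Hence she claims a closed neighborhood, a contradiction.
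\qed

Maker wins on the hypergraph of root-to-leaf paths of the complete binary tree with $k$ levels: she claims the root and then always descends to a child whose subtree is untouched. This hypergraph has maximum degree $2^{k-1}$, so Lemma~\ref{lem:transfer} gives
\begin{equation}
\label{eq:lower}
\delta^*(2^k+k)>k\,.
\end{equation}

Let $\Gamma$ be a graph on a vertex set $I$. For $p\in[0,\infty)^I$ and $J\subseteq I$ set
$$Z_J(p)=\sum_{S}(-1)^{|S|}\prod_{i\in S}p_i\,,$$
where $S$ runs over the independent sets of $\Gamma$ contained in $J$, and let $Z=Z_I$. We call $p$ {\em safe} if $Z_J(p)>0$ for all $J\subseteq I$. The safe vectors form Shearer's region~\cite{shearer-1985}. The following facts are known, see~\cite{scott-2005} and, for (iii), \cite{chen-2026}. We include the short proofs.

\begin{lemma}
\label{lem:shearer}
Let $p,p'\in[0,\infty)^I$.
\begin{enumerate}
\item[(i)] If $p$ is safe, then $Z(p)\le 1$, and $p_i<1$ for all $i$.
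\item[(ii)] If $\sum_{j\in N[i]}p_j\le\frac14$ for all $i$, then $p$ is safe and $Z(p)\ge\exp(-4\sum_i p_i)$.
\item[(iii)] Let $p$ be safe and set $\pi_i=Z_{I\setminus N[i]}(p)/Z(p)>0$. If $p'$ differs from $p$ only on a clique of $\Gamma$, then
$$\frac{Z(p')}{Z(p)}=1-\sum_{i\in I}\pi_i\,(p_i'-p_i)\,.$$
If this number is positive, then $p'$ is safe.
\end{enumerate}
\end{lemma}

\proof
For $i\in J$ we have
\begin{equation}
\label{eq:recurrence}
Z_J=Z_{J\setminus\{i\}}-p_i\,Z_{J\setminus N[i]}\,.
\end{equation}
Hence, at any point where all $Z_J$ are nonnegative, $Z_J$ is nonincreasing in $J$. As $Z_\emptyset=1$ and $Z_{\{i\}}=1-p_i$, this proves (i).

(ii) We show by induction on $|J|$ that $Z_J\ge(1-2p_i)Z_{J\setminus\{i\}}>0$ for $i\in J$. Removing the neighbors of $i$ from $J\setminus\{i\}$ one at a time, the induction hypothesis gives
$$Z_{J\setminus\{i\}}\ge Z_{J\setminus N[i]}\prod_{j\in N(i)}(1-2p_j)\ge\tfrac12 Z_{J\setminus N[i]}\,,$$
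and~\eqref{eq:recurrence} completes the step. Therefore $Z(p)\ge\prod_i(1-2p_i)\ge\exp(-4\sum_ip_i)$.

(iii) Let $Q$ be the clique. An independent set has at most one vertex in $Q$, so $Z=Z_{I\setminus Q}-\sum_{i\in Q}p_iZ_{I\setminus N[i]}$. Neither $Z_{I\setminus Q}$ nor any $Z_{I\setminus N[i]}$ with $i\in Q$ involves a coordinate from $Q$, and the formula follows. If $Z(p')>0$, then $Z$ is positive on the segment from $p$ to $p'$. Suppose that this segment contains a point that is not safe, and let $q$ be the first one. By continuity $Z_J(q)\ge0$ for all $J$. But then $Z_J(q)\ge Z(q)>0$ for all $J$, a contradiction.
\qed

\section{Defending with few moves}
\label{sec:defence}

In this section we consider the following {\em game with passes} on a hypergraph. In each round Maker claims a free vertex, after which Breaker either {\em replies} by claiming a free vertex, or {\em passes}. In addition, before any round arbitrary free vertices may be handed to Breaker as {\em gifts}. He has no control over the gifts, and they do not count as replies. Later on, the gifts will be the moves that he makes for other purposes.

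\begin{theorem}
\label{thm:lazy}
Let $\ell,D\ge2$ be integers and let $1/\ell\le\theta\le1$. Let $\cB$ be an $\ell$-uniform hypergraph with $m$ edges and maximum degree at most $D$. In the game with passes on $\cB$, Breaker can ensure that for every $t$, at the end of round $t$,
\begin{enumerate}
\item[(i)] every alive edge contains fewer than $84\sqrt{\ell/\theta}\,\ln(\ell D)$ vertices of Maker, and
\item[(ii)] he has made at most $\theta t+m/D^2$ replies.
\end{enumerate}
\end{theorem}

The idea is as follows. Each edge carries a risk, which grows when Maker plays in it. Breaker may cancel this growth without moving. He pays for it by imagining that Maker owns a slightly larger fraction of the other vertices of the edge, which raises the risks of the neighboring edges. If this payment is too expensive, then some nearby vertex carries so much risk that claiming it makes up for many passes.

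\bigskip
\proof
Set
$$\alpha=\frac1{12}\sqrt{\frac{\theta}{\ell}}\qquad\text{and}\qquad \rho=\frac1{8\alpha\ell}=\frac{18\alpha}{\theta}=\frac{3}{2\sqrt{\theta\ell}}\,.$$
Then $\alpha\le\frac1{12}$, $4\alpha^2\ell\le1$, and $18\alpha\le\rho\le\frac32$. We will use that $e^z\le1+2z$ for $0\le z\le1$.

For a vertex $x$, let $Q_x$ be the set of edges that intersect some edge containing $x$. Let $\Gamma$ be the graph whose vertices are the edges of $\cB$, two of them being adjacent if they lie in a common set $Q_x$. Then each $Q_x$ is a clique. An edge of $\cB$ intersects at most $\ell D$ edges, itself included, so closed neighborhoods in $\Gamma$ have size at most $(\ell D)^3$.

Breaker maintains a positive number $s_A$ for every edge $A$, alive or not. Initially $s_A=1/(\ell D)$. For a vertex $z$ put $s(z)=\sum_{A\ni z}s_A$ and
$$u_z=\begin{cases}1; & z\text{ is claimed by Maker},\\ \min\{1,s(z)\}; & \text{otherwise}.\end{cases}$$
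The {\em risk} of an edge $A$ is
$$p_A=\begin{cases}\displaystyle\frac{1}{(\ell D)^{6}\,s_A}\exp\Big(\alpha\sum_{z\in A}u_z\Big); & A\text{ is alive},\\[2mm] 0; & \text{otherwise}.\end{cases}$$
At the start $u_z\le1/\ell$ for all $z$, hence $p_A\le2(\ell D)^{-5}$. By Lemma~\ref{lem:shearer}(ii), the initial vector $p$ is safe and
\begin{equation}
\label{eq:initial}
\ln Z(p)\ge-8m(\ell D)^{-5}\,.
\end{equation}

Breaker will keep $p$ safe. A gift $z$ sets the risks of the edges containing $z$ to zero and changes no other risk. By Lemma~\ref{lem:shearer}(iii), it keeps $p$ safe and does not decrease $Z$.

Suppose now that $p$ is safe and Maker claims $x$. Below, $p$, $s$, $u$, and the numbers $\pi_A$ of Lemma~\ref{lem:shearer}(iii) refer to the position before her move, while $p'$ is the risk vector at the end of the round. For a vertex $z$ let
$$\mu(z)=\sum_{A\ni z}\pi_Ap_A\,.$$
Let $Y$ be the set of free vertices other than $x$ that lie in an alive edge together with $x$. In each of the following cases $p'$ differs from $p$ only on $Q_x$, so Lemma~\ref{lem:shearer}(iii) applies.

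\medskip\noindent
{\em Case 1:} $s(x)\ge1$ or $\mu(x)\le1$.

Breaker passes and leaves the numbers $s_A$ unchanged. If $s(x)\ge1$, then $u_x$ was already $1$, and $p'=p$. Otherwise only the risks of the edges containing $x$ change, each by a factor of at most $e^\alpha\le1+2\alpha$, and $\mu(x)\le 1$. In either case,
$$Z(p')/Z(p)\ge1-2\alpha\ge e^{-4\alpha}\,.$$

\noindent
{\em Case 2:} $s(x)<1$, $\mu(x)>1$, and $\mu(y)\le\rho\mu(x)$ for all $y\in Y$.

Breaker passes and multiplies $s_A$ by $e^{3\alpha}\le1+4\alpha$ for every alive edge $A$ containing $x$. For $y\in Y$ let $\xi_y\ge0$ be the resulting increase of $u_y$. No value $u_z$ with $z\notin Y\cup\{x\}$ changes, because a vertex of an alive edge is either free or claimed by Maker. We have
\begin{equation}
\label{eq:xi}
\sum_{y\in Y}\xi_y\le \ell\sum_{A\ni x}4\alpha s_A\le4\alpha\ell\,.
\end{equation}
For an edge $B$ put $\xi(B)=\sum_{y\in B\cap Y}\xi_y$. By~\eqref{eq:xi}, $\alpha\xi(B)\le 4\alpha^2\ell\le1$. If $x\notin B$, then
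$$p_B'=p_B\,e^{\alpha\xi(B)}\le p_B\big(1+2\alpha\xi(B)\big)\,.$$
If $x\in B$, then there is an additional factor of at most $e^{\alpha}e^{-3\alpha}\le1-\alpha$, so
$$p_B'\le p_B\big(1-\alpha+2\alpha\xi(B)\big)\,.$$
Summing over all edges and using~\eqref{eq:xi} again,
$$\sum_B\pi_B(p_B'-p_B)\le-\alpha\mu(x)+2\alpha\sum_{y\in Y}\xi_y\,\mu(y)\le\alpha\mu(x)\,(8\alpha\ell\rho-1)=0\,.$$
Hence $Z(p')\ge Z(p)$.

\medskip\noindent
{\em Case 3:} $s(x)<1$, $\mu(x)>1$, and $\mu(y)>\rho\mu(x)$ for some $y\in Y$.

Breaker replies with such a vertex $y$ and leaves the numbers $s_A$ unchanged. The risks of the edges containing $y$ drop to zero, and those of the other edges containing $x$ grow by a factor of at most $1+2\alpha$. Therefore
$$Z(p')/Z(p)\ge1+\mu(y)-2\alpha\mu(x)\ge1+(\rho-2\alpha)\mu(x)\ge1+\rho/2\ge e^{\rho/4}\,.$$

In all three cases $Z(p')>0$, so $p'$ is safe. Thus the risk vector is safe at the end of every round.

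To prove (i), note that $s_A$ is increased only at moments when $s_A\le s(x)<1$. Hence $s_A<2$ at all times. If $A$ is alive and contains $j$ vertices of Maker, then $p_A<1$ gives $e^{\alpha j}<2(\ell D)^6\le(\ell D)^7$. So $j<7\ln(\ell D)/\alpha$, which is (i).

To prove (ii), let $r$ be the number of replies in the first $t$ rounds. By Lemma~\ref{lem:shearer}(i), by~\eqref{eq:initial}, and by the three cases, at the end of round $t$ we have
$$0\ge\ln Z\ge-8m(\ell D)^{-5}-4\alpha t+r\rho/4\,.$$
Since $\alpha/\rho=\theta/18$ and $1/\rho\le\ell$, it follows that
$$r\le\tfrac{8}{9}\,\theta t+32\,m\,\ell^{-4}D^{-5}\le\theta t+m/D^2\,,$$
and we are done.
\qed

Part (ii) is what will make the win fast. Part (i) also provides an explicit bound on $\delta^*$, which we use to check the hypothesis of the main theorem.

\begin{corollary}
\label{cor:threshold}
If $\Delta\ge1$, then $\delta^*(\Delta)\le30000\ln^2(\Delta+1)$.
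\end{corollary}

\proof
Let $D=\Delta+1$ and $\ell=\lfloor30000\ln^2D\rfloor+1$, and let $G$ be a graph with $\delta(G)\ge\ell-1$ and $\Delta(G)\le\Delta$. Then $\ell\le D$. Choose an $\ell$-subset of each closed neighborhood, and let Dominator follow Theorem~\ref{thm:lazy} with $\theta=1$ on these sets. Instead of passing he claims any free vertex and regards it as a gift. As $84\sqrt\ell\,\ln(\ell D)\le168\sqrt\ell\,\ln D\le\ell$, Staller never claims all vertices of one of the sets.
\qed

\section{The greedy bound}
\label{sec:greedy}

We first prove a general statement: if Breaker wins with a little room to spare, then he wins as fast as the greedy bound predicts. We then apply it to closed neighborhoods.

\subsection{Hypergraphs}

A {\em shrinking} of a hypergraph is obtained by deleting some edges (possibly none) and replacing each remaining edge with one of its subsets.

\begin{theorem}
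\label{thm:speed}
For every $\eta\in(0,1)$ there is $k_0$ such that the following holds for $k\ge k_0$. Let $\cF$ be a $k$-uniform hypergraph with $n$ vertices, at most $n$ edges, and maximum degree at most $2^k$. If Breaker wins on every $\lceil(1-\eta)k\rceil$-uniform shrinking of $\cF$, then he can win on $\cF$ in at most
$$\big(H_k+k^{-1/7}\big)\frac nk$$
moves.
\end{theorem}

\proof
Throughout the proof $k$ is large in terms of $\eta$. Set
$$\ell=\lceil k^{2/3}\rceil,\qquad D=k^3,\qquad\theta=k^{-1/6}\,.$$
Let $C$ be the set of vertices of degree greater than $D$, and let $L=V(\cF)\setminus C$. The degrees sum to at most $nk$, so $|C|\le n/k^2$. Call an edge $A$ {\em light} if $|A\cap C|<\ell$, and {\em heavy} otherwise. A heavy edge is {\em critical} if $|A\cap L|<\ell$. Every edge that is not critical has at least $\ell$ vertices in $L$.

We claim that there is a set $R\subseteq C$ such that
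\begin{equation}
\label{eq:R}
|A\cap R|\le\frac{\eta k}{2}\ \text{ for every edge }A,\qquad\text{and}\qquad\sum_{A\text{ heavy}}2^{-|A\cap R|}\le\frac n{k^2}\,.
\end{equation}
Form $R_0$ by selecting each vertex of $C$ independently with probability $q=k^{-1/2}$. Call an edge {\em overloaded} if it has more than $\eta k/2$ vertices in $R_0$. A given edge is overloaded with probability at most $2^kq^{\eta k/2}$. Let $R$ be obtained from $R_0$ by removing all vertices of all overloaded edges. Then the first condition in~\eqref{eq:R} holds. An edge $A$ intersects at most $k2^k$ edges, and $A\cap R=A\cap R_0$ unless one of these is overloaded. Hence for a heavy edge $A$,
$$\mathbb E\big[2^{-|A\cap R|}\big]\le(1-q/2)^\ell+k4^kq^{\eta k/2}\le e^{-k^{1/6}/2}+k4^kk^{-\eta k/4}\le k^{-2}\,.$$
So some outcome also satisfies the second condition, which proves the claim.

The sets $C\setminus R$, $R$ and $L$ partition the board. On each of them we fix a strategy for Breaker.

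\begin{itemize}
\item A critical edge has at least $k-\ell-\eta k/2\ge(1-\eta)k$ vertices in $C\setminus R$. By the assumption on shrinkings, Breaker has a strategy $\sigma_1$ on $C\setminus R$ that keeps Maker from claiming all of $A\cap(C\setminus R)$ for any critical edge $A$.

\item By~\eqref{eq:R} and Theorem~\ref{thm:ES}, Breaker has a strategy $\sigma_2$ on $R$ under which there are at most $2n/k^2$ heavy edges $A$ with $A\cap R$ contained in the set of Maker's vertices.

\item For each edge $A$ choose $\lfloor|A\cap L|/\ell\rfloor$ disjoint $\ell$-subsets of $A\cap L$, called the {\em blocks} of $A$. All the blocks together form a hypergraph on $L$ with at most $nk$ edges and maximum degree at most $D$. Let $\sigma_3$ be the strategy from Theorem~\ref{thm:lazy} for this hypergraph. Since $84\sqrt{\ell/\theta}\,\ln(\ell D)=O(k^{5/12}\ln k)$, at the end of each round on $L$ every alive block contains at most $k^{-1/5}\ell$ vertices of Maker.
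\end{itemize}

Breaker plays on $\cF$ as follows. After each move of Maker he consults the strategy of the part in which she played. If it prescribes a free vertex, he claims that vertex. Otherwise the strategy passes, or has no vertex left, or prescribes a vertex that he already owns. In these cases he applies the first of the following rules whose condition holds.
\begin{enumerate}
\item[(a)] If $C$ has a free vertex, claim one.
\item[(b)] If some heavy edge is alive, claim a free vertex of it.
\item[(c)] Otherwise, claim a free vertex that lies in the largest number of alive edges.
\end{enumerate}
In the games that Breaker imagines for $\sigma_1$ and $\sigma_2$, only Maker's moves and the prescribed answers are recorded. Thus a vertex claimed by (a) is regarded there as free until the strategy prescribes it, and both imagined games are legal. The vertices claimed by (b) and (c) lie in $L$, and they are treated as gifts in the game on $L$.

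Maker never claims a whole edge. For critical edges this is ensured by $\sigma_1$. Any other edge has a block, and while the edge is alive, Maker has at most $k^{-1/5}\ell+1<\ell$ vertices in this block. So an alive edge always contains a free vertex, the rules can be followed, and Breaker wins. Let $T$ be the number of his moves, which is also the number of Maker's moves.

At most $|C|\le n/k^2$ of his moves are made in $C$. By Theorem~\ref{thm:lazy}(ii), at most $\theta T+nk/D^2\le\theta T+n/k^2$ of them are replies prescribed by $\sigma_3$. Rule (b) is used only when $C$ has no free vertex. At that time an alive heavy edge $A$ has $A\cap R$ contained in the set of Maker's vertices, so by the choice of $\sigma_2$ rule (b) is used at most $2n/k^2$ times.

It remains to count the moves made by rule (c). When it is applied, all alive edges are light, and the last round on $L$ is complete. The blocks of a light edge cover at least $k-2\ell$ vertices. Hence each alive edge has at least $(1-k^{-1/5})(k-2\ell)\ge k-k^{5/6}$ free vertices. Let $h=\lceil k-k^{5/6}\rceil$. If $a$ edges are alive, then by double counting the vertex selected by (c) lies in at least $\lceil ah/n\rceil$ of them. As in the usual analysis of the greedy algorithm~\cite{lovasz-1975}, this move decreases
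$$f(a)=\int_0^a\frac{dz}{\lceil zh/n\rceil}$$
by at least $1$. No move increases $f$, so rule (c) is used at most $f(n)=nH_h/h$ times.

Since $(1-\theta)k\le h\le k$, we obtain
$$(1-\theta)\,T\le\frac{nH_k}{(1-\theta)k}+\frac{4n}{k^2}\,.$$
Thus $T\le\big(H_k+O(k^{-1/6}\ln k)\big)n/k$, and the theorem follows.
\qed

\subsection{Graphs}

We can now prove the main result of the paper.

\begin{theorem}
\label{thm:main}
For every $\varepsilon>0$ there is $\delta_0$ such that the following holds. If $G$ is a graph of order $n$, minimum degree $\delta\ge\delta_0$, and maximum degree $\Delta$, and
\begin{equation}
\label{eq:hypothesis}
\delta\ge(1+\varepsilon)\min\{\delta^*(3\Delta),\,\log_2n\}\,,
\end{equation}
then
\begin{equation}
\label{eq:main}
\gmb(G)\le\gmb'(G)\le\frac{1+\ln(\delta+1)}{\delta+1}\,n\,.
\end{equation}
\end{theorem}

\proof
Let $k=\delta+1$ and choose a $k$-subset of $N[v]$ for every vertex $v$. These sets form a $k$-uniform hypergraph $\cF$ with $n$ vertices, $n$ edges, and maximum degree at most $\Delta+1$. A set that meets all edges of $\cF$ dominates $G$. Put $\eta=\varepsilon/(2+2\varepsilon)$ and $k'=\lceil(1-\eta)k\rceil$. For large $\delta$,
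$$\frac{\delta}{1+\varepsilon}+2\le k'\le\delta-2\,.$$
To verify the assumptions of Theorem~\ref{thm:speed}, let $\cF'$ be a $k'$-uniform shrinking of $\cF$.

Suppose first that $\delta\ge(1+\varepsilon)\log_2n$. Then $\Delta+1\le n\le2^k$. Moreover $n2^{-k'}\le\frac14$, so Breaker wins on $\cF'$ by Theorem~\ref{thm:ES}.

Suppose next that $\delta\ge(1+\varepsilon)\delta^*(3\Delta)$. By~\eqref{eq:lower} and the monotonicity of $\delta^*$ we have $3\Delta<2^\delta+\delta$, hence $\Delta+1\le2^k$. Moreover $2(\Delta+1)+k'\le3\Delta$ and $k'\ge\delta^*(3\Delta)$, so Breaker wins on $\cF'$ by Lemma~\ref{lem:transfer}.

In both cases Theorem~\ref{thm:speed} gives $\gmb'(G)\le(H_k+k^{-1/7})n/k$. As $H_k-\ln k$ tends to Euler's constant, which is less than $1$, we get~\eqref{eq:main} for large $\delta$.
\qed

The hypothesis~\eqref{eq:hypothesis} is close to what is needed for $\gmb'(G)$ to be finite. There are graphs of minimum degree $\log_2n-O(1)$ on which Staller wins~\cite{bagdas-2024, fuhrer-2026}. Likewise, by the definition of $\delta^*$, she wins the S-game on some graph of maximum degree at most $\Delta$ and minimum degree $\delta^*(\Delta)-1$.

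\begin{corollary}
\label{cor:regular}
If $\delta$ is large enough, then~\eqref{eq:main} holds for every graph of minimum degree $\delta$ and maximum degree at most $e^{\sqrt\delta/250}$. In particular, it holds for every regular graph of large enough degree.
\end{corollary}

\proof
By Corollary~\ref{cor:threshold}, $2\delta^*(3\Delta)\le60000(\sqrt\delta/250+\ln4)^2\le\delta$ for large $\delta$. Apply Theorem~\ref{thm:main} with $\varepsilon=1$.
\qed

Two variants follow at once. With open neighborhoods and $k=\delta$, the proof of Theorem~\ref{thm:main} shows that under its hypotheses Dominator wins the Maker-Breaker total domination game~\cite{gledel-2020} in at most $(1+\ln\delta)n/\delta$ moves. If Dominator claims $b$ vertices per round, then by the No-Skip Lemma he needs at most $\lceil\gmb(G)/b\rceil$ rounds. So for large $\delta$, and up to rounding, the factor $10\ln n$ in the bound $10\,n\ln n/(b\delta)$ of~\cite{bagdas-2024} can be replaced with $1+\ln(\delta+1)$.

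\section{Sharpness}
\label{sec:sharp}

It was shown in~\cite{gledel-2019} that $\gmb(G)/\gamma(G)$ can be arbitrarily large. For regular graphs we can now determine how large it can be. The construction also shows that~\eqref{eq:main} is asymptotically sharp even for graphs whose domination number is as small as their degree allows.

\begin{theorem}
\label{thm:ratio}
Let $0<\varepsilon<1$ and let $d$ be large enough.
\begin{enumerate}
\item[(i)] Every $d$-regular graph $G$ satisfies $\gmb(G)\le\gmb'(G)\le(1+\ln(d+1))\,\gamma(G)$.
\item[(ii)] There is a $d$-regular graph $G$ with $\gamma(G)=\frac{n(G)}{d+1}$ and $\gmb(G)\ge(1-\varepsilon)\,\gamma(G)\ln d$.
\end{enumerate}
\end{theorem}

\proof
(i) This follows from Corollary~\ref{cor:regular}, because $\gamma(G)\ge n(G)/(d+1)$.

(ii) Fix an even integer $g\ge4/\varepsilon$. Let $m=gd$, and partition $\mathbb Z_m$ into sets $W_1,\dots,W_g$ of size $d$. Let $S\subseteq\mathbb Z_m$ consist of $m/2$ and of the pairs $\{i,-i\}$, $0<i<m/2$, selected independently with probability $q=1/(g-1)$. With probability tending to $1$ as $d\to\infty$ we have $|S|\ge d$. Set $t=\lfloor(1-\varepsilon)g\ln d\rfloor$. By the choice of $g$,
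$$(1-q)^t\ge e^{-t/(g-2)}\ge d^{-1+\varepsilon/2}\,.$$

Consider the circulant graph on $\mathbb Z_m$ with connection set $S$. Fix an index $j$ and a set $X\subseteq\mathbb Z_m$ of size $t$. For all but at most $2t$ vertices $v\in W_j$, the set $v-X$ avoids $0$ and $m/2$. Such a vertex is left undominated by $X$ with probability at least $(1-q)^t$, and this event depends only on the intersection of $S$ with $U_v=(v-X)\cup(X-v)$. A given set $U_v$ intersects $U_{v'}$ for at most $2t^2$ vertices $v'$, including $v$. Hence we can select at least $(d-2t)/(2t^2)$ of these vertices with pairwise disjoint sets $U_v$, and the corresponding events are independent. So $X$ dominates $W_j$ with probability at most
$$\exp\Big(-d^{-1+\varepsilon/2}\,\frac{d-2t}{2t^2}\Big)\,.$$
There are at most $gm^t=\exp(O(\ln^2d))$ choices for $j$ and $X$. Therefore, for large $d$, we can fix $S$ such that $|S|\ge d$ and no set of at most $t$ vertices dominates any $W_j$.

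Choose a subset $S'=-S'$ of $S$ of size $d-1$, using $m/2$ if $d-1$ is odd. Let $G$ be obtained from the circulant graph with connection set $S'$ by adding, for each $j$, a vertex $w_j$ adjacent to all vertices of $W_j$. Then $G$ is $d$-regular of order $g(d+1)$, and $\{w_1,\dots,w_g\}$ dominates $G$, so $\gamma(G)=g$. In her first move Staller claims some $w_j$. Dominator must then dominate $W_j$ with vertices of $\mathbb Z_m$, hence $\gmb(G)\ge t+1\ge(1-\varepsilon)g\ln d$.
\qed

Since $\gmb(G\cup H)\ge\gmb(G)+\gmb(H)$ by~\cite[Theorem~6.1]{gledel-2019}, disjoint copies give such examples of arbitrarily large order. On typical graphs, in contrast, Staller can hardly delay Dominator at all.

\begin{corollary}
\label{cor:random}
Let $0<\varepsilon<1$. Let $G$ be either a random $d$-regular graph of order $n$, where $d$ is fixed and large enough, or the random graph $G(n,d/n)$, where $d/\ln n\to\infty$ and $d/n\to0$. Then with probability tending to $1$ as $n\to\infty$,
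$$(1-\varepsilon)\frac{n\ln d}{d}\le\gamma(G)\le\gmb(G)\le\gmb'(G)\le(1+\varepsilon)\frac{n\ln d}{d}\,.$$
\end{corollary}

\proof
For random regular graphs the lower bound is known, see~\cite{alon-2010}, and the upper bound follows from Corollary~\ref{cor:regular}. With probability tending to $1$, the minimum degree of $G(n,d/n)$ is $(1+o(1))d\ge2\log_2n$, so Theorem~\ref{thm:main} gives the upper bound. For $t=\lfloor(1-\varepsilon)n\ln d/d\rfloor$ and large $n$ we have $(1-d/n)^t\ge d^{-1+\varepsilon/2}$. Hence the expected number of dominating sets of size $t$ is at most
$$\exp\big(t\ln(en/t)-(n-t)\,d^{-1+\varepsilon/2}\big)\,.$$
This tends to $0$, because $t\ln(en/t)=O(n\ln^2d/d)$.
\qed

Finally, the hypothesis~\eqref{eq:hypothesis} cannot be replaced with the assumption that Dominator wins on $G$.

\begin{proposition}
\label{prop:slow}
For every $\delta\ge2$ there are a constant $c$ and infinitely many graphs $G$ of minimum degree $\delta$ such that $n(G)/2-c\le\gmb'(G)<\infty$.
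\end{proposition}

\proof
Take the complete binary tree with $\delta$ levels and fix a root-to-leaf path $P_0=x_1\dots x_\delta$. For $i<\delta$, let $y_i$ be the child of $x_i$ that is not on $P_0$. For every other root-to-leaf path $P$ add two vertices, the {\em twins} of $P$, each with open neighborhood $V(P)$. Add $t$ disjoint copies of $K_2$ and join their vertices to all vertices of $P_0$. Finally, turn the vertex set of the tree into a clique. The resulting graph $G$ has minimum degree $\delta$, and $n(G)-2t$ depends only on $\delta$.

Consider the pairs $\{x_i,y_i\}$, $i<\delta$, and the $t$ copies of $K_2$. These pairs are disjoint and every closed neighborhood contains one of them, so Dominator wins by a pairing strategy.

Let the {\em branch} of a tree vertex consist of its subtree together with the twins of the paths ending in this subtree. Staller claims $x_1,x_2,\dots$ in this order. Suppose that $i<\delta$ is the first index for which Dominator does not answer $x_i$ in the branch of $y_i$. Then she claims $y_i$, keeps descending to a child whose branch is untouched, and finally claims a twin, thereby winning. So Dominator must always answer in the branch of $y_i$, and Staller claims all of $P_0$. He then needs a vertex from each copy of $K_2$, so $\gmb'(G)\ge t$.
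\qed

\section{Concluding remarks}
\label{sec:concluding}

We close with some questions suggested by these results.

\begin{enumerate}
\item Our proof needs a very large degree, and we did not try to optimize it. Does~\eqref{eq:main} hold for $d$-regular graphs for every $d\ge1$? For $d\le4$ the bound exceeds $n/2$, so it follows from~\cite{bagan-2024}.

\item Can $\delta^*(3\Delta)$ be replaced with $\delta^*(\Delta)$ in Theorem~\ref{thm:main}? Can $(1+\varepsilon)\log_2n$ be replaced with $\log_2n+O(1)$?

\item Estimating $\delta^*$ is the graph version of Beck's Neighborhood Conjecture, see~\cite{beck-2008, gebauer-2016}. The proof of Theorem~\ref{thm:main} uses no upper bound on $\delta^*$, so any improvement of Corollary~\ref{cor:threshold} directly widens the range in Corollary~\ref{cor:regular}.

\item By Theorem~\ref{thm:ratio} and Corollary~\ref{cor:random}, the ratio $\gmb(G)/\gamma(G)$ of a $d$-regular graph can be close to $1$ and can be close to $\ln d$. It would be interesting to determine it for specific families, for instance for hypercubes.

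\item The strategy of Theorem~\ref{thm:lazy} requires evaluating Shearer's polynomial. Can Dominator achieve~\eqref{eq:main} on regular graphs with a strategy computable in polynomial time?
\end{enumerate}

\end{document}
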